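\documentclass[11pt,oneside]{article}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\br}{\mathrm{br}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sbad}{\mathsf{b}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}

\title{\LARGE\bf Logit-Q Dynamics Beyond Two Timescales:\\ Efficiency and a Sharp Discount Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logit-Q dynamics of Donmez, Unlu and Sayin were known to be near efficient in stochastic teams only for a common initialization and step sizes $\beta_c=o(1/c)$. We prove near efficiency of all four dynamics for arbitrary initializations and all Robbins--Monro step sizes with $\beta_c=O(1/c)$. For discount factors below $1/2$, we prove it for all Robbins--Monro step sizes. For the usual polynomial step sizes, the averaged dynamics remain near efficient at every discount factor. The exploration-free dynamics with coordinated revisions have a sharp threshold instead: they are efficient in every irreducible team if and only if the discount factor is at most $1/2$. Above it, they can stay a fixed distance from the optimum at any temperature. The main tool for the positive results is a balance law for reweighted action counts, which holds even when the empirical play does not track the Q-function estimates.
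\end{abstract}

\section{Introduction}

In a stochastic team, several agents control a Markov decision process together and share its payoff. Such a team can have many equilibria, some of them far from optimal. Donmez, Unlu and Sayin \cite{DUS} proposed the \emph{logit-Q dynamics} to select an efficient one. At each state the agents run log-linear learning on their Q-function estimates. They value the next state through either their average past play or their most frequent past play.

The main theorem of \cite{DUS} shows that these dynamics are near efficient. It requires all agents to start from the zero estimate. It also requires the step size $\beta_c$, used at the $c$th update of an entry, to be $o(1/c)$. This excludes the standard choices $1/c$ and $c^{-\omega}$, and the error can then decay more slowly than every power of time. We ask whether this separation of timescales is needed.

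\subsection{Contributions}
We analyze the dynamics of \cite{DUS} without modifying them.
\begin{itemize}
\item \emph{No timescale separation.} All four dynamics are near efficient, from arbitrary initializations, if $\beta_c=O(1/c)$ or if the discount factor is below $1/2$. The averaged dynamics are also near efficient if $c\beta_c\to\infty$ (Theorem~\ref{thm:main}).
\item \emph{Better bounds.} In the regime of \cite{DUS}, we replace the constant $\log|A|$ in the Q-function error by the optimal one. We also show that the exploration-free dynamics with independent revisions are exactly efficient for small revision probabilities. Exactness in this case, and robustness to initialization, were observed numerically in \cite{DUS}.
\item \emph{Polynomial rates.} With a suitable step size and temperature, the exploration-free dynamics converge at rate $t^{-1/2+o(1)}$ (Corollary~\ref{cor:rate}).
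\item \emph{A sharp threshold.} The strongest extension one could hope for is that \cite[Theorem~1]{DUS} holds for all Robbins--Monro step sizes. This is false. For $\beta_c=(c+1)^{-\omega}$, its exact-efficiency statement holds in every irreducible team precisely when the discount factor is at most $1/2$ (Theorem~\ref{thm:threshold}).
\end{itemize}

\subsection{Challenges}
The proof in \cite{DUS} shows that the empirical play tracks the logit distribution of the current estimates. This argument is unavailable once the estimates move as fast as the empirical frequencies. We instead weight each play by the inverse of its Gibbs weight at that time. The weighted counts of different actions stay balanced for every admissible step size. Removing the weights then costs an explicit amount that depends on $\limsup c\beta_c$.

The negative result has a different difficulty. The step sizes are regular and the order of updates is generated by the learner. A harmful order must therefore be produced by the game itself, and must persist forever despite the noise.

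\subsection{Related Works}
The closest result is \cite[Theorem~1]{DUS}, which followed an episodic version \cite{US}. Both build on log-linear learning \cite{Blume,MS}. Other algorithms for efficient learning use exploration phases \cite{YAY}, finite horizons \cite{Zhang}, or communication \cite{KDS}. Versions of fictitious play have been analyzed without timescale separation \cite{BL,SZO}, with convergence to an equilibrium that need not be efficient.

Williams and Baird \cite{WB} showed that asynchronous policy iteration can cycle under a prescribed order of updates; see also \cite{BY}. Our counterexample uses their idea of evaluating an outdated policy. We claim no novelty for cycling, or for the role of the value $1/2$, under prescribed orders. Recent counterexamples for Monte Carlo policy iteration \cite{Chen,OV} concern different algorithms with nonuniform update frequencies. We also use two standard tools: the Poisson equation for Markovian noise \cite{BMP}, and sup-norm envelope arguments for Q-learning \cite{Tsitsiklis}.

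\subsection{Organization}
Sections~\ref{sec:model} and~\ref{sec:dyn} give the model and the dynamics. Section~\ref{sec:results} states the results, which are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:examples} has two examples and Section~\ref{sec:concl} lists what remains open. Three short proofs are in the appendices.

\section{Stochastic Games}\label{sec:model}
A stochastic team $\langle S,(A^i)_{i\in[N]},r,p,\gamma\rangle$ has finite state and action sets, a common payoff $r:S\times A\to[0,1]$ with $A=\prod_iA^i$, a transition kernel $p$, and a discount factor $\gamma\in[0,1)$. It is \emph{irreducible} if some stationary strategy, possibly randomized, makes the state process an irreducible Markov chain.

For a joint stationary strategy $\pi:S\to\Delta(A)$, let $v_\pi$ be the expected discounted payoff, and let
\[
Q_\pi(s,a)=r(s,a)+\gamma\sum_{s'}p(s'\mid s,a)v_\pi(s').
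\]
Write $v_*$ and $Q_*$ for the optimal value function and Q-function, and $\|\cdot\|$ for the sup norm. A strategy is \emph{efficient} if $v_\pi=v_*$. If $\|v_*-v_\pi\|\le\varepsilon$, then $\pi$ is in particular an $\varepsilon$-coarse correlated equilibrium. The \emph{gap} of $(s,a)$ is $v_*(s)-Q_*(s,a)$. Let $g_{\min}$ be the smallest positive gap, or $\infty$ if there is none.

\section{Logit-Q Dynamics for Stochastic Games}\label{sec:dyn}
Fix a temperature $\tau>0$, and let $\br(q)(a)\propto\e^{q(a)/\tau}$. At stage $t$, a random set of agents revises. Under \emph{coordinated} revisions it is one uniformly chosen agent. Under \emph{independent} revisions each agent belongs to it with probability $\delta\in(0,1)$. A revising agent $i$ draws an action from $\br(Q^i_t(s_t,\cdot,a^{-i}))$, where $a$ is the profile last played at $s_t$. The other agents repeat their actions in $a$.

Let $c_t(s,a)$ and $c_t(s)$ count plays and visits up to and including stage $t$. A maximizer of $c_t(s,\cdot)$ is a \emph{leader} at $s$. The estimated play $\pi_t(s)$ is $c_t(s,\cdot)/c_t(s)$ in the \emph{averaged} scheme. It is uniform over the leaders in the \emph{exploration-free} scheme. At unvisited states it is uniform on $A$. With $v_t^i(s)=\pi_t(s)\cdot Q_t^i(s,\cdot)$, only the played entry is updated:
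\begin{equation}\label{eq:update}
Q^i_{t+1}(s_t,a_t)=Q^i_t(s_t,a_t)+\beta_{c_t(s_t,a_t)}\big(r(s_t,a_t)+\gamma v^i_t(s_{t+1})-Q^i_t(s_t,a_t)\big).
\end{equation}
As in \cite{DUS}, the averaged dynamics are called AL-Q (coordinated) and AIL-Q (independent). The exploration-free ones are EL-Q and EIL-Q.

For a fixed common payoff $q$, the revisions define an irreducible chain on $A$ with stationary distribution $\mu(q)$. Let $\zeta\in[0,\infty)$ be the least number such that
\begin{equation}\label{eq:zeta}
\frac{\mu(q)(a)}{\mu(q)(a')}\le\exp\Big(\zeta+\frac{q(a)-q(a')}{\tau}\Big)\qquad\forall a,a'\in A,\ q\in[0,\tfrac1{1-\gamma}]^A.
\end{equation}
For coordinated revisions, $\mu(q)=\br(q)$ \cite{Blume}, so $\zeta=0$. For independent revisions, $\zeta=O(\delta)$ by the following bound, proved in Appendix~\ref{app:zeta}.

\begin{proposition}\label{prop:zeta}
Let $\vartheta=\frac{N(N-1)\delta}{(1-\delta)^{N-1}}\,|A|\,\e^{1/(\tau(1-\gamma))}\sum_i|A^i|$. If $\vartheta<1$, then $\zeta\le-\log(1-\vartheta)$.
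\end{proposition}

\section{Convergence Results}\label{sec:results}

\begin{assumption}\label{ass}
The team is irreducible, and $\beta_c\in[0,1]$ satisfies $\sum_c\beta_c=\infty$ and $\sum_c\beta_c^2<\infty$.
\end{assumption}

The step sizes need not be monotone. Define
\[
\kappa=\limsup_{c\to\infty}c\beta_c\in[0,\infty],\qquad h(\kappa)=\kappa^{1/(1-\kappa)},
\]
with the limiting values $h(1)=1/\e$ and $h(\infty)=1$. Thus $h(0)=0$, and $h(\kappa)<1$ for finite $\kappa$. Let $w\ge0$ solve $w\e^{w+1}=|A|-1$. Since $\e^w-1\le w\e^w$, we have $w\le\log|A|$. Put $b=\zeta$ in the exploration-free scheme and $b=\zeta+w$ in the averaged scheme.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let the agents follow one of the four dynamics from arbitrary, possibly different, initial estimates. Then, almost surely and for every $i$,
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\|Q_t^i-Q_*\|\le\gamma e_v,\qquad
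\limsup_{t\to\infty}\|v_*-v_{\pi_t}\|\le\frac{e_v}{1-\gamma}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma(1+h(\kappa))<1$, with $e_v=\dfrac{\tau b}{1-\gamma(1+h(\kappa))}$;
\item[(ii)] $\kappa<\infty$, with $e_v=\dfrac{2\tau}{1-\gamma}\Big(b+\log\Big(1+\dfrac{2\kappa\gamma}{1-\gamma}\Big)\Big)$;
\item[(iii)] $c\beta_c\to\infty$ and the scheme is averaged, with $e_v=\tau b\Big(1+\dfrac{|S|}{1-\gamma}\Big)^{|S|}$.
\end{enumerate}
If the scheme is exploration-free and $e_v<g_{\min}$ in (i) or (ii), then almost surely $Q_t^i\to Q_*$ and $\pi_t$ is efficient for all large $t$.
\end{theorem}

The step sizes of \cite{DUS} have $\kappa=0$, so case (i) applies to them at every discount factor. For AL-Q it gives the error $\gamma\tau w/(1-\gamma)$ in place of $\gamma\tau\log|A|/(1-\gamma)$, and Section~\ref{sec:examples} shows that this is attained. The efficiency bound also drops a factor $1+\gamma$. Case (i) covers all step sizes when $\gamma<1/2$. For $\beta_c=1/(c+1)$, it makes EL-Q exact at every temperature when $\gamma<\e/(\e+1)$. Table~\ref{tab} summarizes the results for coordinated revisions.

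\begin{table}[ht]
\centering
\caption{Asymptotic Q-function error under coordinated revisions.}\label{tab}
\begin{tabular}{l|c|c}
Step sizes&AL-Q&EL-Q\\\hline\hline
$c\beta_c\to0$&$\gamma\tau w/(1-\gamma)$&$0$\\
$\beta_c=O(1/c)$&$O(\tau)$&$0$ if $\gamma(1+h(\kappa))<1$ or $\tau$ is small\\
$(c+1)^{-\omega}$, $\frac12<\omega<1$&$O(\tau)$&$0$ if $\gamma\le\frac12$; can be $\ge\frac1{80}$ otherwise\\
any, with $\gamma<\frac12$&$\gamma\tau w/(1-2\gamma)$&$0$
\end{tabular}
\end{table}

\begin{corollary}\label{cor:rate}
Let $\beta_c=\kappa/(c+\kappa)$ with $0<\kappa<\infty$. In the exploration-free scheme, if $e_v<g_{\min}$, then $\|Q_t^i-Q_*\|=O(t^{-\theta})$ almost surely for every $\theta<\min\{1/2,\kappa(1-\gamma)\}$.
\end{corollary}

The proof is in Appendix~\ref{app:rate}. In particular, EL-Q with $\kappa=1/(2-2\gamma)$ and small $\tau$ converges at rate $t^{-1/2+o(1)}$ in any given irreducible team.

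\subsection{Exploration-free Play with Polynomial Step Sizes}
Case (iii) has no counterpart for the exploration-free scheme.

\begin{theorem}\label{thm:threshold}
Fix $\tau>0$ and $\omega\in(1/2,1)$, and consider EL-Q with $\beta_c=(c+1)^{-\omega}$.
\begin{enumerate}
\item[(a)] If $\gamma\le1/2$, then in every irreducible team and from every initialization, almost surely $Q_t^i\to Q_*$ and $\pi_t$ is efficient for all large $t$.
\item[(b)] If $\gamma>1/2$, there is an irreducible one-agent team in which, from the zero initialization and with positive probability,
\[
\|Q_t-Q_*\|\ge\tfrac1{80}\quad\text{and}\quad\|v_*-v_{\pi_t}\|\ge\tfrac1{80}\qquad\text{for all large }t.
\]
\end{enumerate}
\end{theorem}

The step sizes in this theorem are decreasing and square summable. They violate only the timescale condition, Assumption~1(iii) of \cite{DUS}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}
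Let $\mathcal F_t$ be the history through $s_{t+1}$, and write $\mathbf Q_t=(Q_t^i)_i$. By \eqref{eq:update}, $\mathbf Q_t$ stays in a deterministic compact set and $\|\mathbf Q_{t+1}-\mathbf Q_t\|\to0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tv}
\sum_{l\le t}\|\mathbf Q_{l+1}-\mathbf Q_l\|=O\Big(\sum_{c\le t+1}\beta_c\Big)=O(\sqrt t),
\end{equation}
with a deterministic constant. All limits in this section hold almost surely.

\subsection{Averaging Properties of the Logit Dynamics}
The first lemma is the usual Poisson-equation decomposition, proved in Appendix~\ref{app:poisson}.

\begin{lemma}\label{lem:poisson}
Let $P_\theta$ be irreducible transition matrices on a finite set, with stationary distributions $\mu_\theta$, and let $f_\theta$ be functions on that set. Suppose both are Lipschitz in a parameter $\theta$ from a compact set. Let $X_t$ be adapted, and let $\theta_t$ and $J_t\in\{0,1\}$ be $\mathcal F_{t-1}$-measurable. Given $\mathcal F_{t-1}$, suppose $X_t\sim P_{\theta_t}(X_{t-1},\cdot)$ if $J_t=1$, and $X_t=X_{t-1}$ otherwise. Then there is a martingale $M_t$ with bounded increments such that
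\[
\sum_{l=t_0+1}^tJ_l\big(f_{\theta_l}(X_l)-\mu_{\theta_l}\cdot f_{\theta_l}\big)=M_t-M_{t_0}+O\Big(1+\sum_{l\le t}\|\theta_l-\theta_{l-1}\|\Big).
\]
\end{lemma}

Let $\mu_t(s)$ be the stationary distribution of the revision chain with payoffs $(Q_t^i(s,\cdot))_i$. By compactness, its entries are at least some $\mu_{\min}>0$.

\begin{lemma}\label{lem:freq}
There is $\rho>0$ such that, for all $(s,a)$ and all continuous $f\ge0$, uniformly in $t'\le t$,
\begin{align}
&\sum_{l=t'}^t f(\mathbf Q_l)\one_{\{s_l=s\}}\big(\one_{\{a_l=a\}}-\mu_l(s)(a)\big)=o(t),\label{eq:avg}\\
&\sum_{l=t'}^t f(\mathbf Q_l)\one_{\{(s_l,a_l)=(s,a)\}}\ge\rho\sum_{l=t'}^tf(\mathbf Q_l)-o(t).\label{eq:freq}
\end{align}
\end{lemma}

\begin{proof}
By separability, it suffices to treat a fixed Lipschitz $f$. Apply Lemma~\ref{lem:poisson} to the profile last played at $s$, with $J_l=\one_{\{s_l=s\}}$. Then \eqref{eq:tv} and the martingale strong law give \eqref{eq:avg}.

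Let $n(s,a)$ be the left side of \eqref{eq:freq}, and let $n(s)=\sum_an(s,a)$. By \eqref{eq:avg}, $n(s,a)\ge\mu_{\min}n(s)-o(t)$. The strong law for the state transitions, together with $f(\mathbf Q_{l+1})-f(\mathbf Q_l)\to0$, gives $n(s')\ge p(s'\mid s,a)n(s,a)-o(t)$. Some state carries a $1/|S|$ share of $\sum_lf(\mathbf Q_l)$. Every state can be reached from it in fewer than $|S|$ transitions, so \eqref{eq:freq} follows.
\end{proof}

In particular, $c_t(s,a)\ge\rho t-o(t)$. Fix an agent and a pair $(s,a)$. At the stage $t$ of its $n$th play, let $x_n=Q_t^i(s,a)$ and $T_n=r(s,a)+\gamma\sum_{s'}p(s'\mid s,a)v_t^i(s')$. Then
\begin{equation}\label{eq:rec}
x_{n+1}=x_n+\beta_n(T_n+\xi_n-x_n),
\end{equation}
where the $\xi_n$ are bounded martingale differences. Hence $\sum_n\beta_n\xi_n$ converges. Put $\Pi_{m,n}=\prod_{k=m}^{n-1}(1-\beta_k)$. Unrolling \eqref{eq:rec} and summing the noise by parts gives
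\begin{equation}\label{eq:unroll}
\big|x_n-\Pi_{m,n}x_m-(1-\Pi_{m,n})\bar T_{m,n}\big|\le2\sup_{k\ge m}\Big|\sum_{j=m}^k\beta_j\xi_j\Big|,
\end{equation}
where $\bar T_{m,n}$ is a convex combination of $T_m,\dots,T_{n-1}$. So the limit points of $x_n$ lie between $\liminf T_n$ and $\limsup T_n$.

\begin{lemma}\label{lem:env}
We have $Q_t^i-Q_t^j\to0$. Write $Q_t=Q_t^1$, $v_t=v_t^1$ and $E=\max_s\limsup_t(v_*(s)-v_t(s))$. Then $E\ge0$ and, entrywise,
\[
\max\{0,Q_*-\gamma E\}-o(1)\le Q_t\le Q_*+o(1).
\]
\end{lemma}

\begin{proof}
The difference $Q_t^i-Q_t^j$ obeys \eqref{eq:update} with zero payoff. By \eqref{eq:unroll}, the limit superior of its norm is at most $\gamma$ times itself, so it is zero. The same argument applies to the negative part of $Q_t$, since $r\ge0$. It applies to the positive part of $Q_t-Q_*$, since $v_t(s)\le\max_aQ_t(s,a)$. Hence $E\ge0$. Finally, $\liminf T_n\ge Q_*(s,a)-\gamma E$.
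\end{proof}

By continuity, \eqref{eq:zeta} now holds for $\mu_t(s)$ and $q=Q_t(s,\cdot)$, with $\zeta+o(1)$ in place of $\zeta$.

\subsection{A Balance Inequality for the Estimated Plays}
Fix $s$, and define the reweighted counts
\[
R_t(a)=\sum_{l\le t}\one_{\{(s_l,a_l)=(s,a)\}}\,\e^{-Q_l(s,a)/\tau}.
\]
They grow linearly in $t$. By \eqref{eq:avg} and \eqref{eq:zeta},
\begin{equation}\label{eq:balance}
R_t(a)\le(\e^\zeta+o(1))R_t(a')\qquad\forall a,a'.
\end{equation}
Let $\psi(z)=\min\{h(\kappa)z,\log(1+\kappa z)\}$, with $\psi(z)=z$ if $\kappa=\infty$.

\begin{lemma}\label{lem:key}
If $a^*$ is optimal at $s$, then for every $a$,
\[
v_*(s)-\gamma E-Q_t(s,a)\le\tau\Big(\zeta+\psi(\gamma E/\tau)+\log\frac{c_t(s,a^*)}{c_t(s,a)}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
Put $z=\gamma E/\tau$. Lemma~\ref{lem:env} gives $R_t(a^*)\le(1+o(1))c_t(s,a^*)\e^{z-v_*(s)/\tau}$. In view of \eqref{eq:balance}, it remains to show that
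\begin{equation}\label{eq:Rlow}
R_t(a)\ge(1-o(1))\,c_t(s,a)\,\e^{-Q_t(s,a)/\tau-\psi(z)}.
\end{equation}

Let $n=c_t(s,a)$, so that $Q_t(s,a)=x_n+o(1)$. Normalize $X_m=(x_m-Q_*(s,a)+\gamma E)/\tau$. Then $X_m\in[-o(1),z+o(1)]$, which proves \eqref{eq:Rlow} for $\kappa=\infty$.

Suppose $\kappa<\infty$, and fix $y_0>0$. Uniformly for $y=m/n\in[y_0,1]$, we have $\Pi_{m,n}\ge y^\kappa-o(1)$. Also, \eqref{eq:unroll} gives $X_n\ge\Pi_{m,n}X_m-o(1)$. Let $X$ be the point of $[0,z]$ nearest to $X_n$. Then
\[
X_m-X_n\le G(y)+o(1),\qquad G(y)=\min\{z,Xy^{-\kappa}\}-X.
\]
Summing over $m$ and letting $y_0\to0$, we obtain
\[
R_t(a)\ge n\e^{-x_n/\tau}\Big(\int_0^1\e^{-G(y)}dy-o(1)\Big).
\]

We bound the integral in two ways. First, the slope of $G$ as a function of $\log(1/y)$ is at most $\kappa z$. So $G(y)\le\kappa z\log(1/y)$, and the integral is at least $1/(1+\kappa z)$. This settles $\kappa=0$. Second, for $\kappa>0$, write $X=zy_1^\kappa$ with $y_1\in[0,1]$. Then
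\[
\int_0^1G(y)\,dy=z\,\frac{\kappa}{1-\kappa}(y_1^\kappa-y_1),
\]
read as $zy_1\log(1/y_1)$ when $\kappa=1$. The maximum is $h(\kappa)z$, attained at $y_1=h(\kappa)$. By Jensen's inequality, the integral of $\e^{-G}$ is at least $\e^{-h(\kappa)z}$. This proves \eqref{eq:Rlow}.
\end{proof}

\subsection{Convergence of the Q-function Estimates and the Estimated Plays}
The tangent inequality $\log y\le w+y\e^{-w-1}$ shows that every positive $\pi\in\Delta(A)$ satisfies
\begin{equation}\label{eq:w}
\sum_{a\ne a^*}\pi(a)\log\frac{\pi(a^*)}{\pi(a)}\le w(1-\pi(a^*))+(|A|-1)\e^{-w-1}\pi(a^*)=w.
\end{equation}
Let $F(x)=\gamma x+\tau b+\tau\psi(\gamma x/\tau)$.

In the exploration-free scheme, Lemma~\ref{lem:key} shows that every leader $a$ satisfies
\begin{equation}\label{eq:leader}
v_*(s)-Q_t(s,a)\le F(E)+o(1).
\end{equation}
In the averaged scheme, average Lemma~\ref{lem:key} over $a\ne a^*$ with weights $\pi_t(s)(a)$. Use Lemma~\ref{lem:env} for $a^*$, and apply \eqref{eq:w}. In both schemes we get $E\le F(E)$.

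In case (i), $F(x)\le\gamma(1+h(\kappa))x+\tau b$. In case (ii), use $\log(1+Ky)\le\log(1+2K)+y/2$ with $K=\kappa\gamma/(1-\gamma)$ and $y=(1-\gamma)x/\tau$. This gives
\[
F(x)\le\tfrac{1+\gamma}2x+\tau b+\tau\log(1+2K).
\]
Each of these affine bounds has slope in $[0,1)$ and fixed point $e_v$. Therefore $E\le F(E)\le e_v$, and Lemma~\ref{lem:env} gives the first bound in \eqref{eq:main}.

Since $Q_t\le Q_*+o(1)$, we have $v_*(s)-\pi_t(s)\cdot Q_*(s,\cdot)\le E+o(1)$. The vector on the left equals $(I-\gamma P_{\pi_t})(v_*-v_{\pi_t})$, where $P_{\pi_t}$ is the state transition matrix under $\pi_t$. This gives the second bound.

Finally, let the scheme be exploration-free and $e_v<g_{\min}$. By \eqref{eq:leader} and Lemma~\ref{lem:env}, all leaders are eventually optimal. Then $v_t\ge v_*-\gamma E-o(1)$, so $E=0$.

\subsection{Averaged Play with Fast Step Sizes}
We turn to case (iii). Fix a small $\eta>0$. The constants in $O(\eta)$ below do not depend on $\eta$.

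\emph{The estimates track $Q_{\pi_t}$.} Consider the stages $l\in[(1-\eta)t,t]$. There $\pi_l=\pi_t+O(\eta)$, and $v_\pi$ and $Q_\pi$ are Lipschitz in $\pi$. Let $\Gamma=\limsup\|Q_t-Q_{\pi_t}\|$. The targets $T_n$ in this window are within $\gamma\Gamma+O(\eta)+o(1)$ of $Q_{\pi_t}(s,a)$. By \eqref{eq:freq}, each pair is played at least $\rho\eta t-o(t)$ times in the window. Since $c\beta_c\to\infty$, the corresponding product $\Pi_{m,n}$ tends to zero. So \eqref{eq:unroll} gives $\Gamma\le\gamma\Gamma+O(\eta)$, and hence $\Gamma=0$.

\emph{The estimated play moves in nearly greedy directions.} Let $t_n=\lceil(1-\eta)^{-n}\rceil$, $\pi=\pi_{t_{n-1}}$ and $\pi'=\pi_{t_n}$. Let $\bar\mu(s)$ be the empirical play at $s$ during $(t_{n-1},t_n]$. For large $n$,
\begin{equation}\label{eq:step}
\pi'(s)-\pi(s)=\alpha_s(\bar\mu(s)-\pi'(s)),\qquad\alpha_s\ge\rho\eta/2.
\end{equation}
By \eqref{eq:zeta} and \eqref{eq:w}, $\mu_l(s)\cdot Q_l(s,\cdot)\ge\max_aQ_l(s,a)-\tau b-o(1)$. Fix $\epsilon>\tau b$ and put $\epsilon_1=(\epsilon-\tau b)/2$. For small $\eta$ and large $n$, \eqref{eq:avg} and the tracking property give
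\begin{equation}\label{eq:greedy}
\bar\mu(s)\cdot Q_{\pi'}(s,\cdot)\ge\max_aQ_{\pi'}(s,a)-\epsilon+\epsilon_1.
\end{equation}

\emph{A Lyapunov function.} For $I\subset S$, let $v^I_\pi$ and $Q^I_\pi$ be the optimal value function and Q-function when the states outside $I$ must follow $\pi$. Let $\mathcal T^I_\pi$ be the corresponding Bellman operator. Define
\[
\theta_k=\epsilon\Big[\Big(1+\frac{|S|}{1-\gamma}\Big)^k-1\Big],\qquad
V(\pi)=\min_{I\subset S}\Big\{\sum_sv_\pi^I(s)-\theta_{|I|}\Big\}.
\]
The choice $I=S$ shows that $V\le V_{\max}:=\sum_sv_*(s)-\theta_{|S|}$.

Suppose that $V(\pi')<V_{\max}$. Let $I\ne S$ be a minimizer at $\pi'$, and let $k=|I|$. Comparison with $\emptyset$ gives $0\le Q^I_{\pi'}-Q_{\pi'}\le\theta_k$. For $s\notin I$, let $\Delta_s=\max_aQ^I_{\pi'}(s,a)-v^I_{\pi'}(s)$. Then $v_{\pi'}^{I\cup\{s\}}-v_{\pi'}^I\le\Delta_s/(1-\gamma)$. Comparison with $I\cup\{s\}$ therefore gives
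\[
\Delta_s\ge\frac{1-\gamma}{|S|}(\theta_{k+1}-\theta_k)=\theta_k+\epsilon.
\]
With \eqref{eq:greedy}, this yields $(\bar\mu(s)-\pi'(s))\cdot Q^I_{\pi'}(s,\cdot)\ge\epsilon_1$. By \eqref{eq:step},
\[
\mathcal T^I_\pi v^I_{\pi'}\le v^I_{\pi'}-\tfrac12\rho\eta\epsilon_1\one_{S\setminus I}.
\]
By monotonicity, $v^I_\pi\le\mathcal T^I_\pi v^I_{\pi'}$. Hence $V(\pi')\ge V(\pi)+\rho\eta\epsilon_1/2$.

Thus, for large $n$, either $V(\pi_{t_n})=V_{\max}$ or $V$ has just increased by a fixed amount. Since $V$ is bounded, it reaches $V_{\max}$ and stays there. The choice $I=\emptyset$ then gives $\sum_s(v_*-v_{\pi_{t_n}})(s)\le\theta_{|S|}$. Letting $\eta\to0$ and $\epsilon\downarrow\tau b$, we get $\limsup\|v_*-v_{\pi_t}\|\le e_v$. Together with $\Gamma=0$, this implies \eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:proof2}

\subsection{Convergence up to the Threshold}
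Theorem~\ref{thm:main}(i) covers $\gamma<1/2$. Let $\gamma=1/2$. It suffices to show that $E=0$, so suppose $E>0$. By Lemma~\ref{lem:env}, $W_l=Q_*-Q_l$ has entries in $[-o(1),E/2+o(1)]$.

Call $t_n\to\infty$ \emph{extreme} for $(s,a)$ if $a$ leads at $s$ at these stages and $v_*(s)-Q_{t_n}(s,a)\ge E-o(1)$. Some pair has an extreme sequence, and its gap $g$ is at least $E/2$. Let $a^*$ be optimal at $s$. By \eqref{eq:balance} with $\zeta=0$,
\[
\sum_{\text{plays of }(s,a)}\e^{(g+W_l(s,a))/\tau}=(1+o(1))\sum_{\text{plays of }(s,a^*)}\e^{W_l(s,a^*)/\tau},
\]
where $l\le t_n$. The left side has at least as many terms as the right. Hence $g=E/2$, and outside $o(t_n)$ terms of the respective sums,
\begin{equation}\label{eq:extreme}
W_l(s,a)=o(1),\qquad W_l(s,a^*)=E/2-o(1).
\end{equation}

Divide \eqref{eq:rec} for $(s,a^*)$ by the step size and sum by parts. This gives $\sum_{k\le m}(T_k-x_k)=O(m^\omega)+o(m)=o(m)$. So the average of $Q_*(s,a^*)-T_k$ over the plays up to $t_n$ tends to $E/2$. Recall that $v_*-v_l\le E+o(1)$. For a successor $s'$ of $(s,a^*)$, it follows that $v_*(s')-v_l(s')\ge E-o(1)$ on a positive fraction of the stages $l\le t_n$.

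Pass to a subsequence on which one leader $a'$ satisfies $v_*(s')-Q_l(s',a')\ge E-o(1)$ on a positive fraction of these stages. The last such stages $t_n'$ are extreme for $(s',a')$. Its gap is therefore $E/2$, and $W_l(s',a')\ge E/2-o(1)$ on a positive fraction of the stages up to $t_n'$. Apply \eqref{eq:freq} with $f=(W(s',a')-E/4)^+$. It shows that $W_l(s',a')>E/4$ on a positive fraction of the plays of $(s',a')$. This contradicts \eqref{eq:extreme} for that pair and proves (a).

\subsection{A Controlled Cycle}
For (b), we first construct a cycle in a deterministic system whose visit rates are chosen functions of the value estimates. We then build a game that generates these rates. We use payoffs in $[-30,10]$, the initialization $Q_0\equiv-30/(1-\gamma)$, and an arbitrary temperature. The map $r\mapsto(r+30)/40$ converts this to payoffs in $[0,1]$ and the zero initialization. It divides the temperature and all errors by $40$.

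Choose $\lambda\in(1/2,\gamma)$ and an integer $n$ with $\lambda^{1+1/n}>1/2\ge\lambda^{n+1}$. Put $\ell_k=\lambda^{1-k/n}$ and $d_k=\ell_k-\lambda\ell_{k-1}$. Then
\begin{equation}\label{eq:levels}
\ell_n=1,\qquad\ell_0=\lambda\ell_n,\qquad0<d_k<\lambda\ell_{k-1}\quad(1\le k\le n).
\end{equation}
The last inequality is where $\gamma>1/2$ is needed.

The set $X$ of \emph{core states} consists of three chains $x^j_0,\dots,x^j_n$ with $j\in\mathbb Z_3$, a switch $\sy$, and a clock $\sz$. Each has a good action $\sg$ of cost $d=0$. The states $x^j_k$ with $k\ge1$ also have a bad action $\sbad$ of cost $d=d_k$. The successors are
\[
(x^j_k,\sbad)\to x^j_{k-1},\quad(x^j_k,\sg)\to x^{j-1}_{k-1}\ \ (k\ge1),\quad
(x^j_0,\sg)\to x^{j-1}_n,\quad(\sy,\sg)\to x^1_n,\quad(\sz,\sg)\to\sy.
\]

Write $q=-Q$ and $u=-v$ for losses, $\bar c$ for rescaled counts, and $D(x)=\bar c(x,\sbad)-\bar c(x,\sg)$ for the lead of the bad action. For a pair with successor $x'$ and cost $d$, consider the system in time $\sigma$
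\begin{equation}\label{eq:ideal}
\dot{\bar c}(x,a)=\Lambda_x(u)\e^{-q(x,a)/\tau},\qquad
\dot q(x,a)=\alpha_{x,a}\,\dot{\bar c}(x,a)\big(d+\lambda u(x')-q(x,a)\big).
\end{equation}
Here $u(x)=q(x,\sbad)$ if $D(x)>0$, and $u(x)=q(x,\sg)$ if $D(x)<0$ or $x$ has no bad action. When $D(x)=0$, each occurrence of $u(x)$ may take any value between the two, but both actions at $x$ share the same factor $\Lambda_x(u)$. Solutions are Lipschitz and satisfy \eqref{eq:ideal} almost everywhere.

Given constants $\epsilon,K,M$, call chain $j$
\begin{itemize}
\item \emph{high} if $|u(x_k^j)|\le\epsilon$ for all $k$, and its leads lie in $[-M/K,-1]$;
\item \emph{low} if $|u(x_k^j)-\ell_k|\le\epsilon$ for all $k$, and its leads lie in $[M/K,KM]$.
\end{itemize}
Put $Y=u(\sy)/\lambda$ and $Z=u(\sz)/\lambda^2$. Set $\ell(x^j_k)=\ell_k$, $\ell(\sy)=\lambda$ and $\ell(\sz)=\lambda^2$. Let $\mathcal R$ be the compact set of $(q,D)$ for which the three chains are (low, high, high), $|u(\sy)-\lambda|\le\epsilon$, $Z\in[0.33,0.37]$, and
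\begin{equation}\label{eq:box}
-\epsilon\le q(x,a)\le\ell(x)+\epsilon\qquad\forall(x,a).
\end{equation}

\begin{proposition}\label{prop:cycle}
For small $\epsilon>0$, there are constants $K,K',M,T$ and bounded continuous functions $\Lambda_x\ge0$, with $\Lambda_{\sz}\equiv1$, such that the following holds. Let $\alpha_{\sz,\sg}=1$ and $(K'M)^{-\omega}\le\alpha_{x,a}\le1$. Every solution starting in $\mathcal R$ satisfies \eqref{eq:box} throughout, and lies in the interior of $\mathcal R$ at some time $\sigma^*\in(0,T)$. At every time in $[0,\sigma^*]$, some chain is low. For $x\ne\sz$, the ratio of the increments of $\bar c(x,a)$ and $\bar c(\sz,\sg)$ over $[0,\sigma^*]$ lies in $(1,K'M)$.
\end{proposition}

\begin{proof}
Let $d_*=\min_kd_k$. Take $\epsilon<10^{-3}$ with $3\epsilon<d_*$ and $4\epsilon<\min_k(\lambda\ell_{k-1}-d_k)$. We choose $K$, an auxiliary constant $K_1$, then $K'$, and finally $M$. Implied constants do not depend on these four numbers, and $o(\cdot)$ refers to $M\to\infty$. Put $M'=M^{(1+\omega)/2}$.

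\emph{The schedule.} An \emph{operation} is a state together with an intensity. There are four kinds:
\[
\begin{array}{ll}
\text{Copy at }x^j_0:\ M,&\text{Lure at }x^j_k:\ M,\\
\text{Drop at }x^j_k:\ M',&\text{Restore at }x^j_k:\ M'+K_1M\phi(u(x^j_k)).
\end{array}
\]
Here $k\ge1$, and $\phi$ increases continuously from $0$ at $d_*/3$ to $1$ at $2d_*/3$ and is constant elsewhere.

Let Lower$(j)$ consist of Lure at $k=n,\dots,1$, then Copy, then Drop at $k=1,\dots,n$. Let Raise$(j)$ consist of Copy, then Restore at $k=1,\dots,n$. The two halves of the schedule are
\[
\text{Lower}(2),\ \text{Raise}(1),\ \text{Lower}(3)\qquad\text{and}\qquad
\text{Raise}(2),\ \text{Lower}(1),\ \text{Raise}(3).
\]
Assign disjoint open subintervals of $(0.4,0.6)$ to the operations, in increasing order for the first half and in decreasing order for the second. Give each operation a continuous weight $\chi(Y,Z)\in[0,1]$, the product of two factors. One is a bump in $Z$, positive exactly on its subinterval. The other is a cutoff in $Y$. For the first half, the cutoff is $1$ on $Y\ge2/3$ and $0$ on $Y\le1/2$. For the second half, replace $Y$ by $1-Y$.

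At a chain state $x$, let $\Lambda_x$ be the sum of weight times intensity over its operations. Finally, let
\[
\Lambda_{\sy}=M\min\big\{1,(|Z-0.45-0.1Y|-0.25)^+\big\}.
\]

Each $q(x,a)$ moves toward its \emph{target} $d+\lambda u(x')$. Under \eqref{eq:box}, this target lies in $[-\lambda\epsilon,\ell(x)+\lambda\epsilon]$, so \eqref{eq:box} persists. Call $\int\Lambda_x\,d\sigma$ the \emph{dose} at $x$. When the targets are constant, a dose $M^{(1+3\omega)/4}=o(M')$ brings each $q(x,a)$ within $o(1)$ of its target. Also, $|\dot D(x)|=O(\Lambda_x)$.

\emph{The operations.} The clock obeys $\dot Z=\e^{-q(\sz,\sg)/\tau}(Y-Z)$. Initially $Y\approx1$ is frozen, so $Z$ crosses $(0.4,0.6)$ at a speed bounded above and below. The operations of the first half thus run one at a time and in order, each with $\int\chi\,d\sigma\asymp1$. We check their effects.

Suppose chain $j$ is high and chain $j-1$ is low. During Lure at $x^j_k$, the state $x^j_{k-1}$ is still untouched. The targets of $\sbad$ and $\sg$ are therefore within $\lambda\epsilon$ of $d_k$ and $\lambda\ell_{k-1}$, respectively. By \eqref{eq:levels}, $\dot D\asymp\Lambda_x$ after an initial dose $o(M)$. Choose $K$ so that the total increase of $D$ lies in $[4M/K,KM/2]$. Copy then sets $u(x^j_0)$ within $\lambda\epsilon+o(1)$ of $\ell_0$. Each Drop changes $D$ by only $O(M')$, so $\sbad$ keeps its lead. It sets $u(x^j_k)$ within $\lambda\epsilon+o(1)$ of $d_k+\lambda\ell_{k-1}=\ell_k$. Hence chain $j$ becomes low, with strict inequalities.

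Suppose chain $j$ is low and chain $j-1$ is high. Copy sets $|u(x^j_0)|\le\lambda\epsilon+o(1)$. During Restore, $q(x,\sbad)\ge2d_*/3$ throughout. After an initial dose $o(M')$, we have $|q(x,\sg)|\le\lambda\epsilon+o(1)$, while $D$ is still positive. From then on $-\dot D\asymp\Lambda_x$. The intensity exceeds $K_1M$ while $D>0$. Choose $K_1$ so that $D$ reaches zero before half of $\int\chi\,d\sigma$ is used. Afterwards the intensity is $M'$, so Restore ends with $-D\asymp M'$. Hence chain $j$ becomes high, with strict inequalities.

The first half therefore turns (low, high, high) into (high, low, low). When run, the second half turns this back. In both halves, some untouched chain is low during every operation.

\emph{The switch.} After the first half, $Z$ increases until $Z=0.7+0.1Y\approx0.8$, say at time $\sigma_0$. Now $\sy$ is activated, and $Y$ decreases toward a target near $0$. Choose a constant $\sigma_1>0$ such that $Z$ moves by at most $0.004$ in time $2\sigma_1$.

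If $Y\ge0.9$ on $[\sigma_0,\sigma_0+\sigma_1]$, then $Z$ increases there at a speed bounded below. Otherwise, $\Lambda_{\sy}\ge0.005M$ on $[\sigma_0+\sigma_1,\sigma_0+2\sigma_1]$. In both cases $\sy$ receives a dose of order $M$, so $|u(\sy)|\le\lambda\epsilon+o(1)$. Then $Z$ decreases at a speed bounded below, and $\sy$ is frozen once $Z$ falls to about $0.7$.

The second half now runs. By symmetry, the switch flips back near $Z=0.2$. Let $\sigma^*$ be the next time that $Z=0.35$. Then $\sigma^*\asymp1$. Every estimate other than the clock's has been brought within $o(1)$ of a target, so all inequalities defining $\mathcal R$ are strict.

The clock's count increases by an amount of order $1$. Every other count increases by at least order $M$ and by at most $O((1+K_1)M)$. Choosing $K'$, and then $M$, large enough completes the proof.
\end{proof}

Fix these data, with $2\epsilon<\lambda^{1+1/n}-1/2$ and $K'M>3$.

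\subsection{A Team That Generates the Cycle}
Let $H$ and $L$ be large integers. Besides the core states, the game has a \emph{sensor} $\hat x$ for each $x\in X$. It also has \emph{anchors}: three states $o,o_+,o_-$ and the nodes of a complete binary tree of depth $H|X|$. Assign $H$ levels of inner nodes to each core state. The initial state is $o$.

The \emph{major} actions are as follows.
\begin{itemize}
\item At an anchor, \emph{stay} is a self-loop with payoff $(1-\gamma)V_s$. Here $V_{o_\pm}=\pm10$, and $V_s=0$ at the other anchors.
\item At $\hat x$, \emph{read} has payoff $0$ and leads to $x$.
\item At a core state, $\sg$ and $\sbad$ have payoff $-d$. They lead to their successor with probability $\lambda/\gamma$, and otherwise to $o_+$ or $o_-$ with equal probability.
\end{itemize}
All other actions are \emph{minor} and have payoff $-30$.
\begin{itemize}
\item At $o$, \emph{start} leads to the root of the tree.
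\item \emph{Exits} lead to $o$. There is one at each of $o_\pm$, there are $L$ at each sensor, and there are $L^2$ at each core state.
\item At an inner node assigned to $x$, \emph{heads} leads to the left child or to $\hat x$, and \emph{tails} leads to the right child or to $o$. Each outcome has probability $1/2$.
\item At a leaf, one action leads to each $x\in X$ with probability $\Lambda_x(\hat u)/\bar\Lambda$, and otherwise to $o$. Here $\bar\Lambda>\sup\sum_x\Lambda_x$. The number $\hat u(x)\in[-1,2]$ is chosen so that
\[
f(\hat u(x)),\qquad f(u):=\big(1+\e^{\gamma^2u/(2\tau)}\big)^{-1},
\]
is closest to the fraction of left turns at the levels assigned to $x$ on the path to this leaf.
\item Additional minor self-loops make all action sets the same size.
\end{itemize}
The game is irreducible. The Bellman equation shows that $v_*=V_s$ at the anchors and $v_*=0$ elsewhere. All estimates stay in $[-30/(1-\gamma),10]$, and those of minor actions never exceed $-20$.

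Call a stage \emph{regular} if
\begin{itemize}
\item all leaders are major;
\item the estimates of stay are within $1/H$ of $V_s$, and those of exits and tails are within $1/H$ of $-30$;
\item the estimates of major actions at sensors and core states lie in $[-2,1]$.
\end{itemize}
At such a stage, the mean target of a major core action is $-d+\lambda v(x')+O(1/H)$. The target of read is $\gamma v(x)$. The mean target of heads is $-30+\gamma v(\hat x)/2+O(1/H)$.

Let $\rho_t(s,a)$ be the stationary state-action distribution of the strategy $\br(Q_t(s,\cdot))$. For a fixed game, its entries are bounded away from zero. They are proportional to the expected numbers of plays between two consecutive starts. Self-loops do not affect these numbers for the other actions. In the rest of the proof, $o(1)$ refers to $H\to\infty$, with $L$ sufficiently large in terms of $H$.

\begin{lemma}\label{lem:route}
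At regular stages, there is $K_H\ge1$, independent of $L$, such that at all sensors and inner nodes
\begin{equation}\label{eq:ratios}
\frac L{K_H}\le\frac{\rho_t(\mathrm{read})}{\rho_t(\sz,\sg)}\le K_HL,\qquad
\frac{L^2}{K_H}\le\frac{\rho_t(\mathrm{heads})}{\rho_t(\sz,\sg)}\le K_HL^2.
\end{equation}
Suppose also that, for intervals $I_x\subset[-1,2]$, each heads estimate at a node assigned to $x$ is within $O(1/H)$ of $-30-\gamma^2I_x/2$. Then for each $x$ there is $\bar u\in\prod_{x'}I_{x'}$ such that both major actions at $x$ satisfy
\begin{equation}\label{eq:route}
\frac{\rho_t(x,a)}{\rho_t(\sz,\sg)}=(\Lambda_x(\bar u)+o(1))\,\e^{(q(\sz,\sg)-q(x,a))/\tau}.
\end{equation}
Without this hypothesis, \eqref{eq:route} holds for some $\bar u\in[-1,2]^X$.
\end{lemma}

\begin{proof}
Ignore self-loops. After a start, each heads action is played at most once before the return to $o$. It is played with probability bounded below in terms of $H$, and the same holds for visits to each sensor. A sensor visit produces a read with probability of order $1/L$. A core visit produces the major action $a$ with probability $(1+o(1))\e^{(30-q(x,a))/\tau}/L^2$.

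A leaf is reached with probability $2^{-H|X|}$, independently of the choices between heads and tails. So the expected number of visits to $x$ is
\[
2^{-H|X|}\,\mathbb E[\Lambda_x(\hat u)]/\bar\Lambda+O(1/L),
\]
where the expectation is conditional on reaching a leaf. The last term accounts for reads and major core actions, and is negligible for large $L$. Since $\Lambda_{\sz}\equiv1$, this proves \eqref{eq:ratios} and the last assertion.

Under the extra hypothesis, each choice at a level assigned to $x$ is heads with conditional probability within $O(1/H)$ of $f(I_x)$. By Azuma's inequality and the strict monotonicity of $f$, the distance from $\hat u(x)$ to $I_x$ tends to zero in probability, uniformly. Uniform continuity of $\Lambda_x$ and the intermediate value theorem give \eqref{eq:route}.
\end{proof}

\subsection{Persistence of the Cycle}
Write $c_t^{\sz}=c_t(\sz,\sg)$. Call a regular stage $t$ \emph{ready} if $q=-Q_t$ and $D(x)=\beta_{c_t^{\sz}}(c_t(x,\sbad)-c_t(x,\sg))$ give a point of $\mathcal R$, and
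\begin{equation}\label{eq:cone}
c_t^{\sz}\le c_t(x,a)\le K'Mc_t^{\sz},\qquad
c_t(\mathrm{read})\le2K_HLc_t^{\sz},\qquad
c_t(\mathrm{heads})\le2K_HL^2c_t^{\sz}
\end{equation}
for all major core pairs, sensors and inner nodes. The remaining parameters $n_1,\eta,n_2$ are chosen in this order, after $H$ and $L$.

\emph{Step 1: reaching a ready stage.} Every feasible finite history has positive probability, so we may prescribe one. Play stay twice before each minor action at an anchor. Then stay always leads there.

First repeat $n_1$ times a closed walk from $o$ that uses every state-action pair. For large $n_1$, the estimates of stay, exits and tails satisfy the bounds in the definition of regularity. These bounds persist as long as stay leads at the anchors.

Next visit every anchor and stay there $n_2$ times. Then play the major core pairs in rounds, using trips
\[
o\to\text{tree}\to\hat x\to x\to o_\pm\to o.
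\]
Stop at the count $n_2$ for $(\sz,\sg)$, and at counts $2n_2+O(n_2^\omega)$ for the others. Choose the latter to approximate the leads of an interior point of $\mathcal R$. On each trip, select $o_+$ or $o_-$ according to whether the current estimate is below or above its desired value. The two resulting targets lie on opposite sides of $[-2,1]$. Since $\beta_c\to0$ and $\sum\beta_c=\infty$, the estimates approach their desired values as $n_2\to\infty$. The read estimates then enter $[-2,1]$.

For large $n_2$, the final stage $t_0=O(n_2)$ is ready. At that stage, each major count exceeds each minor count at the same state by at least $n_2/2$.

\emph{Step 2: controlling the noise.} Apply Lemma~\ref{lem:poisson} to the chain of feasible triples $(s_t,a_t,s_{t+1})$, and use \eqref{eq:tv}. Since $\sum t^{-2\omega}<\infty$, the H\'ajek--R\'enyi inequality for martingales gives
\begin{equation}\label{eq:good}
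\Big|c_t(s,a)-c_{t_0}(s,a)-\sum_{l=t_0+1}^t\rho_l(s,a)\Big|\le\eta t^\omega\qquad\forall t\ge t_0,\ (s,a)
\end{equation}
with conditional probability at least $3/4$, for any fixed $\eta>0$ and large $n_2$. For large $n_1$, Doob's inequality shows that, with conditional probability at least $3/4$, all partial sums of $\beta_k\xi_k$ after $t_0$ are at most $1/H$ in absolute value. We work on the intersection of these events, which has positive probability.

Let $t_\dagger$ be the first stage after $t_0$ at which a major core estimate leaves $[-2,1]$. At a regular stage, each major estimate exceeds each minor estimate at the same state by at least $9$. So the corresponding entries of $\rho_t$ differ by a positive constant. By \eqref{eq:good}, the initial margins, and induction, every stage in $[t_0,t_\dagger)$ is regular. Likewise $c_t^{\sz}\ge\theta t$, for some $\theta>0$ that depends on the game but not on $\eta$ or $n_2$.

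\emph{Step 3: one cycle.} Let $t_1\in[t_0,t_\dagger)$ be ready. Put $\beta^*=\beta_{c_{t_1}^{\sz}}$, $\bar c=\beta^*(c_t-c_{t_1})$, and $\alpha_{x,a}=\beta_{c_{t_1}(x,a)}/\beta^*$. Let $D$ start from its value at $t_1$ and follow the increments of $\bar c$. By \eqref{eq:cone}, the $\alpha_{x,a}$ are as in Proposition~\ref{prop:cycle}. Let stage $l$ advance the time $\sigma$ by $\beta^*\rho_l(\sz,\sg)\e^{q_l(\sz,\sg)/\tau}$.

The interval $[0,T]$ contains $O(t_1^\omega)$ stages. For small $\eta$ and large $n_2$, the step sizes of the major core pairs therefore vary on it by a factor $1+o(1)$. The errors in \eqref{eq:good}, multiplied by $\beta^*$, are also $o(1)$. Both statements are uniform in $t_1$.

By \eqref{eq:ratios} and \eqref{eq:cone}, the step sizes used by each read or heads action in any $\sigma$-interval of length $1/(2H)$ sum to at least $c_HL^{1-\omega}$. Here $c_H>0$ does not depend on $L$. Take $L$ so that this is at least $\log H$. Apply \eqref{eq:unroll} first to read and then to heads. For $\sigma\ge1/H$, the extra hypothesis of Lemma~\ref{lem:route} follows, with $I_x$ the interval spanned by $u(x)$ during $[\sigma-1/H,\sigma]$.

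Thus, uniformly over subintervals of $[0,T]$ before $t_\dagger$,
\begin{equation}\label{eq:approx}
\begin{aligned}
\bar c(x,a)\Big|_{\sigma'}^{\sigma''}&=\int_{\sigma'}^{\sigma''}\Lambda_x(\bar u)\e^{-q(x,a)/\tau}d\sigma+o(1),\\
q(x,a)\Big|_{\sigma'}^{\sigma''}&=\alpha_{x,a}\int_{\sigma'}^{\sigma''}\big(d+\lambda u(x')-q(x,a)\big)\,d\bar c(x,a)+o(1).
\end{aligned}
\end{equation}
The first line follows from \eqref{eq:route} and \eqref{eq:good}. The second follows from \eqref{eq:rec} and the bound on the noise.

We claim that, for large $H$, every such $t_1$ is followed by another ready stage $t_2<t_\dagger$. Moreover, at each stage of $[t_1,t_2]$, some chain $j$ satisfies
\begin{equation}\label{eq:bad}
\sbad\text{ is the unique leader at }x^j_1,\dots,x^j_n,\qquad q(x^j_n,\sbad)\ge1-2\epsilon.
\end{equation}

Suppose not, and take failing segments along a sequence $H\to\infty$, stopped at $t_\dagger$. By \eqref{eq:approx} and the Arzel\`a--Ascoli theorem, a subsequence of $(q,\bar c,D)$ converges uniformly to a Lipschitz path starting in $\mathcal R$. We may assume that the $\alpha_{x,a}$ converge too. Where the limiting $D(x)$ is nonzero, both $u(x)$ and $\bar u(x)$ converge to the loss of its leader. Elsewhere their limit points lie between the two losses. Taking difference quotients in \eqref{eq:approx} shows that the limit solves \eqref{eq:ideal}.

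By Proposition~\ref{prop:cycle}, the limit satisfies \eqref{eq:box}. So for large $H$, the stage $t_\dagger$ is not reached by time $T$. At time $\sigma^*$ the limit is interior to $\mathcal R$, and some chain is low at all earlier times. The approximating paths therefore return to $\mathcal R$ and satisfy \eqref{eq:bad}. Their count increments satisfy \eqref{eq:cone}, by Proposition~\ref{prop:cycle} and \eqref{eq:ratios}. These inequalities are homogeneous and linear, so the total counts satisfy them too. This contradicts the choice of the segments and proves the claim.

\emph{Step 4: conclusion.} Fix such an $H$. By induction, \eqref{eq:bad} holds for some $j$ at every $t\ge t_0$. Since $Q_*(x^j_n,\sbad)=-d_n$,
\[
\|Q_t-Q_*\|\ge1-2\epsilon-d_n=\lambda^{1+1/n}-2\epsilon>\tfrac12.
\]
Following the bad actions down this chain, and bounding all other continuation values by $v_*$, gives
\[
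v_*(x^j_n)-v_{\pi_t}(x^j_n)\ge\sum_{k=1}^n\lambda^{n-k}d_k=1-\lambda^{n+1}\ge\tfrac12.
\]
Dividing by $40$ proves (b).\qed

\section{Illustrative Examples}\label{sec:examples}
\emph{The cost of timescale separation.} Take one state, one action, $r=1$ and $Q_0=0$. The error after $t$ updates is
\[
\frac1{1-\gamma}\prod_{c=1}^t\big(1-(1-\gamma)\beta_c\big).
\]
For the step sizes of \cite{DUS}, this is $t^{-o(1)}$. So no analogue of Corollary~\ref{cor:rate} holds in that regime.

\emph{The constant $w$ is optimal.} Take one state and suppose $\tau(1+w)\le1$. Let $r(a^*)=1$, and let $r(a)=1-\tau(1+w)$ for all other profiles. Run AL-Q with $\beta_c=1/((c+2)\log(c+2))$.

The estimates change by $o(1)$ on $[\eta t,t]$ for each fixed $\eta>0$. So \eqref{eq:avg} gives $\pi_t-\br(Q_t)\to0$, and $v_t$ is asymptotically equicontinuous in $\log\log t$. Up to $o(1)$, each $Q_t(a)-r(a)$ is an average of the past values $\gamma v_l$. Since $c_l(a)\asymp l$, the distribution function of its weights is $\log l/\log t+o(1)$ for every $a$. These averages therefore agree asymptotically.

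It follows that $\pi_t\to\br(r)$ and $Q_t\to Q_{\br(r)}$. The distribution $\br(r)$ puts mass $w/(1+w)$ on suboptimal profiles, so it loses $\tau w$ per stage. Thus $\|Q_t-Q_*\|\to\gamma\tau w/(1-\gamma)$, which is the bound in Theorem~\ref{thm:main}(i).

\section{Concluding Remarks}\label{sec:concl}
Logit-Q dynamics do not need their estimates to move more slowly than the empirical play. When the estimates move polynomially faster, the averaged scheme stays near efficient, while EL-Q is efficient in all irreducible teams exactly when $\gamma\le1/2$.

Several questions remain open. For finite $\kappa$, we do not know whether EL-Q is exact at every temperature when $\gamma(1+h(\kappa))\ge1$. We do not know whether the dependence on $|S|$ in Theorem~\ref{thm:main}(iii) is needed. For $\gamma\ge1/2$, our results do not cover the averaged scheme when $c\beta_c$ is unbounded but does not tend to infinity. Finally, the counterexample is large and depends on $\tau$; it does not rule out efficiency in a fixed team at sufficiently low temperature.

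\appendix
\section{Proof of Proposition~\ref{prop:zeta}}\label{app:zeta}
Let $\mu=\br(q)$, let $\nu$ be stationary for independent revisions, and put $f=\nu/\mu$. Let $K_i$ be the kernel in which only agent $i$ revises. It is reversible with respect to $\mu$. The probability of two or more revisions is at most $\binom N2\delta^2$. Balancing the stationary flow across an upper level set $B$ of $f$ gives
\[
\delta(1-\delta)^{N-1}\sum_i\sum_{a\in B,\,a'\notin B}\mu(a)K_i(a,a')\big(f(a)-f(a')\big)\le\binom N2\delta^2.
\]
All terms are nonnegative, so the bound applies to each edge separately.

If $a'$ is obtained from $a$ by a best response of agent $i$, then
\[
\mu(a)K_i(a,a')\ge\frac{\mu(a)}{|A^i|}\ge\frac{\e^{-1/(\tau(1-\gamma))}}{|A|\,|A^i|}.
\]
Any change of agent $i$'s action can be made along two such edges, traversed in either direction. Changing the agents one at a time gives $\max f-\min f\le\vartheta$. Since $\max f\ge1$, we get $\max f/\min f\le1/(1-\vartheta)$.\qed

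\section{Proof of Lemma~\ref{lem:poisson}}\label{app:poisson}
Let $g_\theta$ solve $g_\theta-P_\theta g_\theta=f_\theta-\mu_\theta\cdot f_\theta$ with $\mu_\theta\cdot g_\theta=0$, and put $\bar g_\theta=P_\theta g_\theta$. By irreducibility and compactness, both are bounded and Lipschitz in $\theta$. Since $X_l=X_{l-1}$ when $J_l=0$, the $l$th summand equals
\[
J_l\big(g_{\theta_l}(X_l)-\bar g_{\theta_l}(X_{l-1})\big)+\big(\bar g_{\theta_l}(X_{l-1})-\bar g_{\theta_l}(X_l)\big).
\]
The first term is a bounded martingale difference. The second telescopes, up to an error $O(\|\theta_l-\theta_{l-1}\|)$ per stage.\qed

\section{Proof of Corollary~\ref{cor:rate}}\label{app:rate}
We may assume $\theta>0$. By Theorem~\ref{thm:main}, the leaders are eventually optimal, so eventually $\|v_t^i-v_*\|\le\|Q_t^i-Q_*\|$. By \eqref{eq:avg} and the strong law for transitions, every limit point of $c_t/t$ is stationary for the strategy $\mu(Q_*(s,\cdot))$. This distribution is unique and positive. Hence the $k$th play of a given pair occurs at a stage $t_k$ asymptotically proportional to $k$.

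Let $B_t=\max_{l\le t}l^\theta\|Q_l^i-Q_*\|$. Unroll \eqref{eq:rec} from a large fixed $m$, using $\Pi_{k,n}\sim(k/n)^\kappa$ for large $k\le n$. The initial condition contributes $O(n^{-\kappa})$. The errors in the targets contribute at most
\[
\gamma B_t\sum_{k=m}^{n-1}\Pi_{k+1,n}\beta_kt_k^{-\theta}=\Big(\frac{\gamma\kappa}{\kappa-\theta}+o(1)\Big)B_tt_n^{-\theta}.
\]
The series $\sum_kk^\theta\beta_k\xi_k$ converges because $\theta<1/2$. Moreover, $k^{-\theta}\Pi_{k+1,n}$ increases in $k$ for large $k$. Summation by parts shows that the noise contributes $O(n^{-\theta})$.

Since $\gamma\kappa/(\kappa-\theta)<1$, there is $\varrho<1$ with $t^\theta\|Q_t^i-Q_*\|\le\varrho B_t+O(1)$. Therefore $B_t$ is bounded.\qed

\end{document}
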